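\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\providecommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\vspace*{0.2cm}\noindent\underline{Step #1}: \textit{#2}\par\nopagebreak\vspace*{0.1cm}}

\begin{document}

\allowdisplaybreaks

\title[Bifurcations of a cubic Helmholtz system by shooting]{Bifurcations of a cubic Helmholtz system:\\ a short proof by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J05, Secondary: 35B32}
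\keywords{Nonlinear Helmholtz system, bifurcation, shooting}

\begin{abstract}
We give a short proof of the local and global bifurcation theorem of Mandel and Scheider for radial solutions of
\begin{equation*}
\begin{cases}
-\Delta u-\mu u=(u^2+b\,v^2)\,u &\text{on }\R^3,\\
-\Delta v-\nu v=(v^2+b\,u^2)\,v &\text{on }\R^3.
\end{cases}
\end{equation*}
The radial solutions that decay like $1/|x|$ are parametrized by an open subset of $\R^3$, on which the conditions at infinity become two scalar equations. The local branches then come from a triangular $2\times2$ Jacobian, and the global ones from the divergence theorem. The argument covers all asymptotic phases at once, and it applies to semitrivial as well as diagonal families.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mu,\nu>0$. This paper is about radial solutions of the Helmholtz system with Kerr nonlinearity
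\begin{equation}\label{H}\tag{H}
\begin{cases}
-\Delta u-\mu u=(u^2+b\,v^2)\,u &\text{on }\R^3,\\
-\Delta v-\nu v=(v^2+b\,u^2)\,v &\text{on }\R^3,
\end{cases}
\end{equation}
where the coupling $b\in\R$ serves as a bifurcation parameter. A solution is called fully nontrivial if $u\neq0$ and $v\neq0$.

For a single nonlinear Helmholtz equation, Ev\'equoz and Weth found real solutions by variational methods~\cite{EW1,EW2}. Radial solutions were studied through the initial value problem in~\cite{EW1} and by Mandel, Montefusco and Pellacci~\cite{MMP}. Mandel and Scheider treated systems, first by a dual variational method~\cite{MSdual} and then by bifurcation theory~\cite{MS}. The latter work is a counterpart of results on Schr\"odinger systems such as those of Bartsch, Dancer and Wang~\cite{BDW}. We also refer to Scheider's thesis~\cite{Thesis}, and to~\cite{Breather}, where the framework of~\cite{MS} is used to construct breathers. Our purpose is to reprove the main theorem of~\cite{MS} by simpler means. We know of no earlier proof by a method other than that of~\cite{MS}.

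\medskip

We first recall the statement. Radial functions are identified with their profiles in $r=|x|$, and $\langle r\rangle:=(1+r^2)^{1/2}$. Let $X_q$ be the Banach space of continuous radial functions $w:\R^3\to\R$ with
\[
\norm{w}_{X_q}:=\sup_{r\geq0}\,\langle r\rangle^q|w(r)|<\infty,
\]
and let $E:=X_1\times X_1\times\R$. Solutions are always radial and of class $C^2$, and smooth means $C^\infty$. As in~\cite{MS}, we fix a nontrivial solution $u_0\in X_1$ of
\begin{equation}\label{h}\tag{h}
-\Delta u_0-\mu u_0=u_0^3\qquad\text{on }\R^3.
\end{equation}
It yields the line of semitrivial solutions $\mathcal T_{u_0}:=\{(u_0,0,b)\mid b\in\R\}\subseteq E$. Let $w_0$ solve $-\Delta w_0-\mu w_0=3u_0^2w_0$ with $w_0(0)=1$. By Proposition~\ref{prop_phase} below, there are unique $\sigma_0,\tau_0\in[0,\pi)$ such that, as $r\to\infty$,
\[
u_0(r)=c_0\frac{\sin(r\sqrt\mu+\sigma_0)}{r}+O(r^{-2}),\qquad
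w_0(r)=c_1\frac{\sin(r\sqrt\mu+\tau_0)}{r}+O(r^{-2})
\]
with $c_0,c_1\neq0$. Given $\tau_1,\omega\in[0,\pi)$, let $\mathcal S(\omega)$ consist of the solutions $(u,v,b)\in E\setminus\mathcal T_{u_0}$ of~\eqref{H} for which there are $c_u,c_v\in\R$ with
\begin{equation}\label{A}\tag{$A_\omega$}
\begin{aligned}
u(r)-u_0(r)&=c_u\frac{\sin(r\sqrt\mu+\tau_1)}{r}+O(r^{-2}),\\
v(r)&=c_v\frac{\sin(r\sqrt\nu+\omega)}{r}+O(r^{-2})
\end{aligned}
\qquad\text{as }r\to\infty.
\end{equation}

\begin{thm}[{\cite[Theorem~2]{MS}}]\label{thm_main}
Let $\tau_1\in[0,\pi)\setminus\{\tau_0\}$ and $\omega\in[0,\pi)$. There is a strictly increasing sequence $(b_k(\omega))_{k\in\Z}$ such that each point $p_k:=(u_0,0,b_k(\omega))$ lies in $\overline{\mathcal S(\omega)}$. The connected component $\mathcal C_k(\omega)$ of $p_k$ in $\overline{\mathcal S(\omega)}$ has the following properties.
\begin{itemize}
\item[(i)] It is unbounded in $E$.
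\item[(ii)] In a neighborhood of $p_k$ it is a smooth curve in $E$, and all points of this curve other than $p_k$ are fully nontrivial solutions.
\end{itemize}
\end{thm}

The proof also gives the description of the bifurcation points in~\cite[Remark~3]{MS}.

\begin{rmk}\label{rmk_main}
\begin{itemize}
\item[(a)] The $p_k$ are the only points of $\mathcal T_{u_0}$ at which fully nontrivial elements of $\mathcal S(\omega)$ accumulate.
\item[(b)] The map $\omega+k\pi\mapsto b_k(\omega)$ is an increasing diffeomorphism of $\R$, independent of $\tau_1$. So each point of $\mathcal T_{u_0}$ is a bifurcation point for some $\omega$.
\end{itemize}
\end{rmk}

The second result of~\cite{MS} concerns the case $\mu=\nu$ and the diagonal family
\[
\mathfrak T_{u_0}:=\{(u_b,u_b,b)\mid b>-1\},\qquad u_b:=(1+b)^{-1/2}u_0.
\]
Let $\mathfrak S(\omega)$ consist of the solutions $(u,v,b)\in E\setminus\mathfrak T_{u_0}$ of~\eqref{H} for which there are $\tilde c,c\in\R$ with
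\begin{equation}\label{Adiag}\tag{$A_\omega^{\mathrm{diag}}$}
\begin{aligned}
u(r)+v(r)&=2u_b(r)+\tilde c\,\frac{\sin(r\sqrt\mu+\tau_1)}{r}+O(r^{-2}),\\
u(r)-v(r)&=c\,\frac{\sin(r\sqrt\mu+\omega)}{r}+O(r^{-2})
\end{aligned}
\end{equation}
as $r\to\infty$. The meaning of this condition for $b\leq-1$ is not discussed in~\cite{MS}, and we read it as follows. If $\tau_1\neq\sigma_0$, it requires $b>-1$. If $\tau_1=\sigma_0$, the term $2u_b$ can be absorbed into the next two terms, so we omit it and admit all $b\in\R$.

\begin{thm}[{\cite[Theorem~4]{MS}}]\label{thm_diag}
Let $\mu=\nu$, $\tau_1\in[0,\pi)\setminus\{\tau_0\}$ and $\omega\in[0,\pi)$. For each of the infinitely many $k\in\Z$ with $b_k(\omega)>-1$, the point $\tilde p_k\in\mathfrak T_{u_0}$ with $b=\frac{3-b_k(\omega)}{1+b_k(\omega)}$ lies in $\overline{\mathfrak S(\omega)}$. Its connected component $\mathfrak C_k(\omega)$ in $\overline{\mathfrak S(\omega)}$ has the following properties.
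\begin{itemize}
\item[(i)] It is unbounded in $E$.
\item[(ii)] It contains a smooth curve through $\tilde p_k$ whose other points are fully nontrivial, non-diagonal solutions.
\end{itemize}
\end{thm}

If one imposes $b>-1$ also for $\tau_1=\sigma_0$, then in that case our proof of Theorem~\ref{thm_diag}(i) shows only that the component is unbounded or reaches $b=-1$.

\medskip

In~\cite{MS}, the conditions~\eqref{A} are built into convolution operators, so that the theorems of Crandall and Rabinowitz~\cite{CR} and of Rabinowitz~\cite{Rab} can be applied in $X_1\times X_1$. One then has to prove that these operators are compact, that the eigenvalues of the linearization are algebraically simple, and that the Leray--Schauder index changes. The operators do not exist for $\omega=0$ or $\tau_1=0$. These cases need a second framework and, for $\omega=0$, separate proofs of transversality, simplicity and eigenvalue crossing.

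We impose the conditions at infinity last. Without them, \eqref{H} is a Volterra equation whose linearization is always invertible, and its solutions in $E$ are parametrized by $(u(0),v(0),b)$ in an open subset of $\R^3$. The branches are then level sets of a smooth map from this set to $\R^2$, and the $p_k$ are regular points of that map. No spectral theory, degree theory or bifurcation theorem is used, and no phase is exceptional. Besides calculus in Banach spaces and basic ODE theory, we quote one fact from point-set topology, which is stated in Section~\ref{sect_continuation}.

Several ideas are borrowed. Labelling the branches by a real-valued asymptotic phase is due to~\cite{MS}. So is the observation that a branch which meets another semitrivial or diagonal family is unbounded. Dividing out the amplitude of $v$ is the device behind~\cite{CR}. The Volterra equation, the Jost function and Pr\"ufer's phase equation are classical tools of potential scattering, see~\cite{Calogero,Newton}. Lemma~\ref{lem_continuation} is a finite-dimensional form of the continuation principle of~\cite{LS,Rab}, and its proof uses the integral by which Heinz~\cite{Heinz} defined the mapping degree.

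\medskip

Section~\ref{sect_ivp} states the auxiliary results. Theorems~\ref{thm_main} and~\ref{thm_diag} are deduced from them in Sections~\ref{sect_main} and~\ref{sect_diag}, and Section~\ref{sect_proofs} supplies their proofs.

\section{On the initial value problem. Far field properties}\label{sect_ivp}

\subsection{A Representation Formula}

For $\lambda>0$ we write $\kappa:=\sqrt\lambda$ and set
\[
j_\lambda(r):=\frac{\sin(\kappa r)}{\kappa r},\qquad
V_\lambda f(r):=\int_0^r\frac{\sin(\kappa(r-t))}{\kappa r}\,t f(t)\dd t,
\]
with $j_\lambda(0)=1$ and $V_\lambda f(0)=0$.

\begin{prop}\label{prop_volterra}
\begin{itemize}
\item[(a)] The operator $V_\lambda:X_3\to X_1$ is bounded. For $f\in X_3$ and $a\in\R$, the unique solution of $-\Delta w-\lambda w=f$, $w(0)=a$, is $w=aj_\lambda-V_\lambda f$. It satisfies
\begin{equation}\label{eq_farfield}
w(r)=\frac{\Im\big(A_\lambda[w]\,\e^{\ii\kappa r}\big)}{\kappa r}+O(r^{-2}),\qquad
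A_\lambda[w]:=a-\int_0^\infty\e^{-\ii\kappa t}\,tf(t)\dd t.
\end{equation}
\item[(b)] Let $V=\operatorname{diag}(V_{\lambda_1},\dots,V_{\lambda_n})$, and let $G$ be an $n\times n$ matrix with entries in $X_2$. Then $W\mapsto W+V(GW)$ is invertible on $X_1^n$. The norm of its inverse is at most $\exp(C\norm{G}_{X_2})$, where $C$ does not depend on $G$.
\end{itemize}
\end{prop}

The far field coefficient $A_\lambda[w]\in\C$ is a bounded linear function of $(a,f)\in\R\times X_3$. Comparing leading terms, we see that for every $\tau\in\R$
\begin{equation}\label{eq_criterion}
\begin{gathered}
w(r)=c\,\frac{\sin(\kappa r+\tau)}{r}+O(r^{-2})\ \text{ for some }c\in\R\\
\Longleftrightarrow\qquad \Im\big(\e^{-\ii\tau}A_\lambda[w]\big)=0.
\end{gathered}
\end{equation}

\subsection{The Asymptotic Phase}

Let $g\in X_2$. By Proposition~\ref{prop_volterra}, the equation
\begin{equation}\label{eq_linear}
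-\Delta w-\lambda w=g\,w\qquad\text{on }\R^3
\end{equation}
has exactly one solution $w_g\in X_1$ with $w_g(0)=1$, namely $w_g=(I+V_\lambda g)^{-1}j_\lambda$, and every solution $w\in X_1$ equals $w(0)w_g$. The formula shows that $g\mapsto w_g$ is smooth from $X_2$ to $X_1$.

\begin{prop}\label{prop_phase}
The profile of $w_g$ has isolated zeros, and $A_\lambda[w_g]\neq0$. There is a smooth function $\omega_\lambda:X_2\to\R$ with $\omega_\lambda(0)=0$ and
\[
A_\lambda[w_g]=|A_\lambda[w_g]|\,\e^{\ii\omega_\lambda(g)}.
\]
\end{prop}

Taking $\lambda=\mu$ and $g=u_0^2$, we find that $u_0(0)\neq0$ and that $u_0^2>0$ almost everywhere. Modulo $\pi$ we have $\sigma_0\equiv\omega_\mu(u_0^2)$ and $\tau_0\equiv\omega_\mu(3u_0^2)$. The next statement is a differentiable version of~\cite[Proposition~11]{MS}. Our proof treats $b\to+\infty$ and $b\to-\infty$ together.

\begin{prop}\label{prop_monotone}
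The function $b\mapsto\omega_\lambda(b\,u_0^2)$ has positive derivative and maps $\R$ onto $\R$.
\end{prop}

\subsection{Reduction to Three Variables}

Let $\mathcal M\subseteq E$ be the set of all solutions $(u,v,b)$ of~\eqref{H}, with no condition on their phases.

\begin{prop}\label{prop_manifold}
The map $(u,v,b)\mapsto(a,s,b):=(u(0),v(0),b)$ is a bijection from $\mathcal M$ onto an open set $\Omega\subseteq\R^3$, and its inverse is smooth as a map $\Omega\to E$. The set $\mathcal M$ is closed in $E$, and its closed bounded subsets are compact.
\end{prop}

From now on we identify the homeomorphic spaces $\mathcal M$ and $\Omega$. Boundedness always refers to the norm of $E$. Both parts of Theorem~\ref{thm_main} will come from the following lemma. Its second part extends the fact that a closed curve which crosses a plane has to cross it again.

\begin{lem}\label{lem_continuation}
Let $D\subseteq\R^3$ be open, with coordinates $(a,s,b)$, and let $H:D\to\R^2$ be smooth with zero set $Z$. Suppose that $d:=\det(\partial_aH,\partial_bH)$ is nonzero at a point $p\in Z\cap\{s=0\}$.
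\begin{itemize}
\item[(a)] Near $p$, the set $Z$ is a smooth curve parametrized by $s$.
\item[(b)] The connected component $K$ of $p$ in $Z$ is noncompact or contains a second point of the plane $\{s=0\}$.
\end{itemize}
\end{lem}

\section{Proof of Theorem~\ref{thm_main}}\label{sect_main}

\step{1}{The Setting.}

Consider the two functions
\[
F:=\Im\big(\e^{-\ii\tau_1}A_\mu[u-u_0]\big),\qquad
\Theta:=\omega_\nu(v^2+b\,u^2).
\]
They are smooth on $\Omega$ by Propositions~\ref{prop_volterra}, \ref{prop_phase} and~\ref{prop_manifold}. The second equation of~\eqref{H} is~\eqref{eq_linear} with $\lambda=\nu$ and $g=v^2+bu^2$, so $v=s\,w_g$. Hence $v=0$ exactly when $s=0$, and $A_\nu[v]$ is a positive multiple of $s\,\e^{\ii\Theta}$. By~\eqref{eq_criterion},
\begin{equation}\label{eq_S}
\mathcal S(\omega)\cup\mathcal T_{u_0}=\{F=0,\ s\sin(\Theta-\omega)=0\}.
\end{equation}
The family $\mathcal T_{u_0}$ is the line $\{a=u_0(0),\,s=0\}$, and on it $F=0$ and $\Theta=\omega_\nu(bu_0^2)$. By Proposition~\ref{prop_monotone}, the equation
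\begin{equation}\label{eq_bk}
\omega_\nu\big(b_k(\omega)\,u_0^2\big)=\omega+k\pi\qquad(k\in\Z)
\end{equation}
defines a strictly increasing sequence. Fix $k$, and let $Z$ be the zero set of
\[
H:=(F,\ \Theta-\omega-k\pi):\Omega\to\R^2.
\]
Since $b_k(\omega)$ is the only solution of~\eqref{eq_bk}, we have
\begin{equation}\label{eq_Z}
Z\cap\mathcal T_{u_0}=\{p_k\},\qquad Z\setminus\{p_k\}\subseteq\mathcal S(\omega).
\end{equation}

\step{2}{Local Bifurcation.}

Differentiation along $\mathcal T_{u_0}$ gives $\partial_bF(p_k)=0$ and, by Proposition~\ref{prop_monotone}, $\partial_b\Theta(p_k)>0$. On the plane $\{s=0\}$ we have $u+V_\mu(u^3)=aj_\mu$. So at $p_k$ the derivative $\partial_au$ solves $w+V_\mu(3u_0^2w)=j_\mu$, that is, $\partial_au=w_0$. Differentiating the formula for $A_\mu[u]$ in~\eqref{eq_farfield}, we obtain
\[
\partial_aF(p_k)=\Im\big(\e^{-\ii\tau_1}A_\mu[w_0]\big)=\pm|A_\mu[w_0]|\sin(\tau_0-\tau_1)\neq0.
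\]
Thus $d(p_k)=\partial_aF(p_k)\,\partial_b\Theta(p_k)\neq0$, and Lemma~\ref{lem_continuation} applies.

Choose an open box $B\subseteq\Omega$ around $p_k$ in which $Z$ is a smooth arc parametrized by $s$, and in which $a\neq0$, $\partial_aF\neq0$ and $|\Theta-\omega-k\pi|<\pi$. Because $\partial_aF\neq0$, the points of $B$ with $F=s=0$ lie on $\mathcal T_{u_0}$. Hence~\eqref{eq_S} and~\eqref{eq_Z} give
\[
\mathcal S(\omega)\cap B=(Z\cap B)\setminus\{p_k\}.
\]
Since $\mathcal M$ is closed in $E$, the closure of $\mathcal S(\omega)$ may be taken in $\Omega$, and so $\overline{\mathcal S(\omega)}\cap B=Z\cap B$. This arc is connected and contains $p_k$, so it equals $\mathcal C_k(\omega)\cap B$. By Proposition~\ref{prop_manifold} it is a smooth curve in $E$, parametrized by $v(0)$. Its points other than $p_k$ have $u(0)=a\neq0$ and $v(0)=s\neq0$. This proves $p_k\in\overline{\mathcal S(\omega)}$ and~(ii).

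\step{3}{Global Bifurcation.}

Let $K$ be the component of $p_k$ in $Z$. It is closed in $\mathcal M$, and $K\subseteq\mathcal C_k(\omega)$ by~\eqref{eq_Z} and Step~2. If $K$ is noncompact, it is unbounded by Proposition~\ref{prop_manifold}. Otherwise, Lemma~\ref{lem_continuation}(b) provides a point $(u_*,0,b_*)\in K\setminus\{p_k\}$. By~\eqref{eq_Z}, this point belongs to $\mathcal S(\omega)$ and $u_*\neq u_0$. For $v=0$, neither~\eqref{H} nor~\eqref{A} involves $b$. So the whole line $\{(u_*,0,b)\mid b\in\R\}$ lies in $\mathcal S(\omega)$, and therefore in $\mathcal C_k(\omega)$. In both cases (i) holds. \hfill$\square$

\subsection*{Proof of Remark~\ref{rmk_main}}

By~\eqref{eq_S} and continuity, $\Theta\in\omega+\pi\Z$ at every limit of fully nontrivial elements of $\mathcal S(\omega)$. On $\mathcal T_{u_0}$ this leaves only the points $p_k$, which proves~(a). Part~(b) follows from~\eqref{eq_bk} and Proposition~\ref{prop_monotone}. \hfill$\square$

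\section{Proof of Theorem~\ref{thm_diag}}\label{sect_diag}

For $\mu=\nu$, the functions $w_\pm:=\frac12(u\pm v)$ solve
\[
-\Delta w_\pm-\mu w_\pm=g_\pm w_\pm,\qquad g_\pm:=u^2+v^2\pm(b-1)uv.
\]
We change the coordinates on $\Omega$ linearly to $(a,s,b):=(w_+(0),w_-(0),b)$, so that $s=0$ now means $u=v$. The number $\gamma:=\Im(\e^{-\ii\tau_1}A_\mu[u_0])$ vanishes exactly when $\tau_1=\sigma_0$. We put
\[
F:=\Im\big(\e^{-\ii\tau_1}A_\mu[w_+]\big)-\frac{\gamma}{\sqrt{1+b}},\qquad
\Theta:=\omega_\mu(g_-).
\]
If $\gamma\neq0$, these functions are considered on $D:=\Omega\cap\{b>-1\}$. If $\gamma=0$, we omit the last term of $F$ and take $D:=\Omega$. As in~\eqref{eq_S}, the equations $F=0$ and $s\sin(\Theta-\omega)=0$ describe $\mathfrak S(\omega)\cup\mathfrak T_{u_0}$. Define $H$ and $Z\subseteq D$ as before.

On $\mathfrak T_{u_0}$ we have $F=0$ and $\Theta=\omega_\mu\big(\frac{3-b}{1+b}u_0^2\big)$. The map $b\mapsto\frac{3-b}{1+b}$ is an involution of $(-1,\infty)$ with negative derivative. Hence $\Theta$ has negative derivative along $\mathfrak T_{u_0}$, and
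\[
Z\cap\mathfrak T_{u_0}=\{\tilde p_k\},\qquad Z\setminus\{\tilde p_k\}\subseteq\mathfrak S(\omega).
\]
On $\{s=0\}$ we have $w_++V_\mu((1+b)w_+^3)=aj_\mu$. Since $3(1+b)u_b^2=3u_0^2$, we again get $\partial_aw_+=w_0$ and $\partial_aF\neq0$ at $\tilde p_k$. In the basis formed by $\partial_a$ and the tangent of $\mathfrak T_{u_0}$, the derivative of $H|_{\{s=0\}}$ at $\tilde p_k$ is therefore triangular and invertible. Lemma~\ref{lem_continuation}(a) gives a curve in $Z$ on which $u(0)v(0)\neq0$ and $u(0)-v(0)=2s$. This proves $\tilde p_k\in\overline{\mathfrak S(\omega)}$ and~(ii).

The set $Z$ is closed in $\mathcal M$ also when $\gamma\neq0$, since in that case $|F|\to\infty$ as one approaches a point of $\mathcal M$ with $b=-1$. As in Step~3, the component of $\tilde p_k$ in $Z$ lies in $\mathfrak C_k(\omega)$, and it is unbounded or contains a point $(u_*,u_*,b_*)\in\mathfrak S(\omega)$. Assume the latter. If $u_*\neq0$, consider the unbounded curve
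\[
t\mapsto\big(tu_*,\ tu_*,\ t^{-2}(1+b_*)-1\big),\qquad t>0.
\]
This scaling maps diagonal solutions to diagonal solutions, multiplies $F$ by $t$ and leaves $\mathfrak T_{u_0}$ invariant. So the curve lies in $\mathfrak S(\omega)$. If $u_*=0$, then $F=0$ forces $\gamma=0$, and the line $\{(0,0,b)\mid b\in\R\}$ lies in $\mathfrak S(\omega)$. In each case (i) follows. \hfill$\square$

\section{Proofs of the Results in Section~\ref{sect_ivp}}\label{sect_proofs}

\subsection{Proof of Proposition~\ref{prop_volterra}}

(a) For $0\leq t\leq r$ we have $|\sin(\kappa(r-t))|\leq\min\{1,\kappa r\}$. Therefore
\begin{equation}\label{eq_kernel}
\langle r\rangle|V_\lambda f(r)|\leq C_\lambda\int_0^r\langle t\rangle|f(t)|\dd t,\qquad C_\lambda:=(1+\lambda^{-1})^{1/2},
\end{equation}
and $V_\lambda:X_3\to X_1$ is bounded. The substitution $y=rw$ turns the initial value problem into $y''+\lambda y=-rf$, $y(0)=0$, $y'(0)=a$. Variation of constants gives $w=aj_\lambda-V_\lambda f$. This function is $C^2$ also at the origin of $\R^3$, because $r^2w'=-\int_0^rt^2(\lambda w+f)\dd t$ shows that $w'/r$ and $w''$ have the same finite limit there. We can rewrite the formula for $w$ as
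\begin{equation}\label{eq_z}
\kappa y(r)=\Im\big(\e^{\ii\kappa r}z(r)\big),\qquad z(r):=a-\int_0^r\e^{-\ii\kappa t}\,tf(t)\dd t.
\end{equation}
Since $tf(t)=O(t^{-2})$, we have $z(r)=A_\lambda[w]+O(r^{-1})$, and~\eqref{eq_farfield} follows.

(b) We use the maximum norm on $\R^n$ and the associated matrix norm. With $C_0:=\max_iC_{\lambda_i}$, induction on $m$ in~\eqref{eq_kernel} gives
\[
\langle r\rangle\,|(VG)^mW(r)|\leq\frac1{m!}\Big(C_0\int_0^r|G(t)|\dd t\Big)^m\norm{W}_{X_1}.
\]
As $\int_0^\infty|G|\dd t\leq\frac\pi2\norm{G}_{X_2}$, the Neumann series $\sum_{m\geq0}(-VG)^m$ converges in operator norm. Its sum is the required inverse and obeys the stated bound. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop_phase}}

Let $y=rw_g$, and let $z=z_g$ be given by~\eqref{eq_z} with $a=1$ and $f=gw_g$. Then $y''+(\lambda+g)y=0$, and differentiation of~\eqref{eq_z} yields
\begin{equation}\label{eq_zy}
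z'=-\e^{-\ii\kappa r}gy,\qquad \e^{\ii\kappa r}z=y'+\ii\kappa y.
\end{equation}
By uniqueness for linear ODEs, $y$ and $y'$ have no common zero. So the zeros of $y$ are isolated, and $z\neq0$ on $[0,\infty)$. Moreover, $|z'/z|\leq|g|/\kappa$ is integrable, whence
\[
A_\lambda[w_g]=z(\infty)=\exp\int_0^\infty\frac{z'}{z}\dd r\neq0.
\]
Let $\delta_g:[0,\infty]\to\R$ be the continuous argument of $z_g$ with $\delta_g(0)=0$, and set $\omega_\lambda(g):=\delta_g(\infty)$. Clearly $\omega_\lambda(0)=0$. By~\eqref{eq_z}, the map $g\mapsto z_g$ is smooth from $X_2$ to $C([0,\infty],\C)$. For $\tilde g$ near $g$ we have $\delta_{\tilde g}=\delta_g+\Im\operatorname{Log}(z_{\tilde g}/z_g)$, with the principal logarithm. Hence $\delta_g(r)$ is smooth in $g$ for every $r\in[0,\infty]$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop_monotone}}

We keep the notation of the preceding proof with $g=bu_0^2$, write $\delta(r,b):=\delta_g(r)$, and denote $\partial_b$ by a dot. The equations $y''+(\lambda+g)y=0$ and $\dot y''+(\lambda+g)\dot y=-u_0^2y$ give $(\dot yy'-\dot y'y)'=u_0^2y^2$. So by~\eqref{eq_zy},
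\begin{equation}\label{eq_db}
\partial_b\delta(r,b)=\Im\frac{\dot z(r)}{z(r)}=\frac{\kappa}{|z(r)|^2}\int_0^ru_0^2\,y^2\dd t>0\qquad(0<r\leq\infty).
\end{equation}
Here the case $r=\infty$ follows from the continuity of $z$ and $\dot z$ on $[0,\infty]$, and it is the first assertion. From~\eqref{eq_zy} and $\kappa y=|z|\sin(\kappa r+\delta)$ we also get the phase equation
\begin{equation}\label{eq_dr}
\partial_r\delta=\Im\frac{z'}{z}=\frac b\kappa\,u_0^2\sin^2(\kappa r+\delta).
\end{equation}
Thus $\delta$ is monotone in each variable, and $|\delta(r,b)|\leq|\delta(\infty,b)|$.

Suppose that $b\mapsto\delta(\infty,b)$ is not onto. Then it stays bounded as $b\to+\infty$ or as $b\to-\infty$. In that limit, $\delta(\,\cdot\,,b)$ converges pointwise to a bounded monotone function $\delta_*$. By~\eqref{eq_dr} and dominated convergence,
\[
\int_0^\infty u_0^2(r)\sin^2(\kappa r+\delta_*(r))\dd r=\lim\frac{\kappa\,\delta(\infty,b)}{b}=0.
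\]
Hence $\sin(\kappa r+\delta_*(r))=0$ for almost every $r$. This is impossible, because $\delta_*(r)$ has a finite limit as $r\to\infty$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop_manifold}}

Write $U=(u,v)$ and $V=\operatorname{diag}(V_\mu,V_\nu)$, and let $N(U,b)\in X_3^2$ be the right-hand side of~\eqref{H}. Define a continuous polynomial map $\Phi:E\to E$ and a linear map $L:\R^3\to E$ by
\[
\Phi(U,b):=\big(U+VN(U,b),\,b\big),\qquad L(a,s,b):=(aj_\mu,\,sj_\nu,\,b).
\]
By Proposition~\ref{prop_volterra}(a), a point $P\in E$ is a solution of~\eqref{H} with data $(a,s,b)$ if and only if $\Phi(P)=L(a,s,b)$. In particular, $\mathcal M=\Phi^{-1}(L\R^3)$ is closed.

Let $P,Q\in E$ have norm at most $R$. The operator $T:=\int_0^1\Phi'(Q+t(P-Q))\dd t$ has the form
\[
T(W,\beta)=\big(W+V(GW)+\beta\,Vf,\ \beta\big),
\]
where $G$ and $f$ are the averages of $\partial_UN$ and $\partial_bN$ over the segment from $Q$ to $P$. The norms $\norm{G}_{X_2}$ and $\norm{f}_{X_3}$ are bounded in terms of $R$. By Proposition~\ref{prop_volterra}(b), $T$ is invertible with $\norm{T^{-1}}\leq C(R)$. Since $\Phi(P)-\Phi(Q)=T(P-Q)$, we obtain
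\begin{equation}\label{eq_lipschitz}
\norm{P-Q}_E\leq C(R)\norm{\Phi(P)-\Phi(Q)}_E.
\end{equation}
So $\Phi$ is injective, and the case $P=Q$ shows that $\Phi'(P)$ is always invertible. By the inverse function theorem, $\Phi$ is a diffeomorphism onto an open subset of $E$. Hence $\Omega=L^{-1}(\Phi(E))$ is open, and $\Phi^{-1}\circ L:\Omega\to\mathcal M$ is the required smooth inverse.

Finally, a bounded sequence in $\mathcal M$ has a subsequence whose data $(a,s,b)$ converge in $\R^3$. By~\eqref{eq_lipschitz}, this subsequence is a Cauchy sequence in $E$. This proves the compactness statement. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem_continuation}}\label{sect_continuation}

Part (a) is the implicit function theorem. For (b) we use \v{S}ura-Bura's theorem, see~\cite{Remmert}: \emph{a compact connected component of a locally compact Hausdorff space is contained in a subset that is both compact and open.}

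Suppose that $K$ is compact and meets $\{s=0\}$ only at $p$. We may assume $d(p)>0$. Remove from $D$ the relatively closed set $\{s=0,\ d\leq0\}$. This set misses $K$, so $K$ is still a component of $Z$, and now $d>0$ on $D\cap\{s=0\}$.

Let $K'\supseteq K$ be compact and relatively open in $Z$. Choose a bounded open set $O\supseteq K'$ with $\overline O\subseteq D$ and $\overline O\cap Z=K'$. Then $m:=\min_{\partial O}|H|>0$. Take a smooth function $\chi\geq0$ on $\R^2$ with $\chi(0)=1$ that vanishes outside the disc of radius $m/2$ about $0$. The vector field
\[
\xi:=\chi(H)\,\nabla H_1\times\nabla H_2\qquad\text{on }O
\]
has compact support in $O$, and we extend it by zero to $\R^3$. It is divergence free, because $\nabla H_1\times\nabla H_2$ is divergence free and orthogonal to $\nabla(\chi\circ H)$. By the divergence theorem in the half space $\{s>0\}$, its flux through $\{s=0\}$ vanishes. The $s$-component of $\xi$ is $-\chi(H)\,d$, so
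\[
\int_{O\cap\{s=0\}}\chi(H)\,d\;\dd a\dd b=0.
\]
But the integrand is continuous, nonnegative and positive at $p$, a contradiction. \hfill$\square$

\end{document}
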